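# Simple and standard modules over shifted Burnside functors

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $K$ be a finite group and $\mathbb F$ a field of characteristic 0. Bouc used relative $B$-groups to describe the ideals of the shifted Burnside functor $\mathbb FB_K$, its simple subquotients, and their evaluations. We parametrize *all* simple $\mathbb FB_K$-modules and compute the evaluation of each of them at every finite group. We also find the composition factors of every standard module, with their multiplicities. Bouc's theorem is recovered from the standard modules attached to the subgroups of $K$. The case $K=\mathbf 1$ gives the evaluations of all simple biset functors in characteristic 0, and the composition factors of any shifted Burnside functor viewed as a biset functor.

**AMS Subject classification:** 18B99, 19A22, 20C15, 20J15.

## 1. Introduction

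Fix a finite group $K$ and a field $\mathbb F$ of characteristic 0. By the main theorem of [3], the ideals of the Green biset functor $\mathbb FB_K$ correspond to the closed sets of $B_K$-groups. Each $B_K$-group contributes one simple subquotient, whose evaluations are computed there. Calderón [8] has since studied ideals of other Green functors with split semisimple evaluations, and Bouc, Calderón and Romero [5] have found the prime ideals of $\mathbb FB$.

Less is known about the other simple $\mathbb FB_K$-modules. Their parametrization has been approached through essential algebras by Romero [19], and by Coşkun and Muslumov [10], who settle the case of abelian $K$, over more general coefficient rings. Their evaluations are a problem even for $K=\mathbf 1$. Bouc, Stancu and Thévenaz express $\dim S_{H,V}(G)$ through the rank of a bilinear form [6], and give a closed formula under restrictions on $G$ [7]. Bouc [4] computes this rank when $H$ is a $p$-group and $V$ is trivial.

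We first show that the simple $\mathbb FB_K$-modules correspond to pairs $(H,V)$, where $H$ is a group over $K$ and $V$ is a simple module for its outer automorphism group over $K$ (Theorem 3.6). Each is the quotient of a standard module by the radical of a bilinear form. We then determine this radical in all cases. The form splits into tensor products indexed by the homogeneous parts of the socle of $H$, and each factor can be diagonalized. This gives the evaluations of all simple modules (Theorem 7.1).

Next we prove a formula for the multiplicity of any simple module in any standard module (Theorem 8.4). When $H$ is a subgroup of $K$ and $V$ is trivial, it returns each $B_K$-group with image conjugate to $H$ once, and the lattice theorem of [3] follows (Corollary 8.5). It also gives the composition factors of $\mathbb FB_K$ as a biset functor (Corollary 8.6). General standard modules are not multiplicity free, and we do not describe their full submodule lattices. We end by extending the formula of [4] to arbitrary $V$. To our knowledge, Theorems 7.1 and 8.4 are new already for $K=\mathbf 1$.

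Several tools are borrowed. The twisted category of relations is due to Knop [14] and to Boltje and Danz [1], and standard objects in such settings appear in [20] and [12]. Lemma 4.3 is Bouc's [4]. The grouping of minimal normal subgroups into types follows Gaschütz's theory of crowns (see [11]). For non-abelian types, the partitions that occur are those governing the blocks of partition algebras and Deligne's categories [15, 9], and of their wreath product versions [16].

## 2. Review of shifted Burnside functors

All groups are finite, and $\mu$ is the Möbius function of the poset of subgroups. For a surjective homomorphism $\pi:T\to P$ with kernel $N$, put
$$m(\pi)=m_{T,N}=\frac1{|T|}\sum_{\pi(X)=P}|X|\,\mu(X,T).$$
Deflation sends the Burnside idempotent $e_T^T$ to $m(\pi)e_P^P$ ([2], Theorem 5.2.4). Comparing coefficients gives, for $Y\le P$,
$$\frac1{|T|}\sum_{\pi(X)=Y}|X|\,\mu(X,T)=m(\pi)\,\frac{|Y|}{|P|}\,\mu(Y,P).\tag{2.1}$$
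In particular $m(\pi'\pi)=m(\pi')m(\pi)$.

For $X\le T\times T'$ we write $p_1(X),p_2(X)$ for its projections and $k_1(X),k_2(X)$ for its intersections with the factors. We put $q(X)=p_1(X)/k_1(X)$. The composite of two relations is denoted $X*Y$. The group $q(X*Y)$ is a subquotient of $q(X)$ and of $q(Y)$.

An $\mathbb FB_K$-module is an $\mathbb F$-linear functor on the following category $\mathcal P_K$ (see [18]). The objects are the finite groups, and $\operatorname{Hom}(G',G)=\mathbb FB(G\times G'\times K)$. Composition is the product of bisets over the middle group, with $K$ acting diagonally.

**2.2. Definition:** A *base* is a pair $(K,\mathcal G)$ with $\mathcal G\le\operatorname{Aut}(K)$. A *group over the base* is a group $T$ with a homomorphism $\varphi_T:T\to K$. A *morphism* $s:T\to H$ is a homomorphism with $\varphi_Hs\in\mathcal G\varphi_T$. We write $\Sigma(T,H)$ for the set of surjective morphisms, and $\operatorname{Aut}(H)=\Sigma(H,H)$.

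The base $(K,\operatorname{Inn}K)$ gives the *groups over $K$* of [3]. For these we put $\operatorname{Out}(H)=\operatorname{Aut}(H)/\operatorname{Inn}(H)$. Such a group $L$ is a *$B_K$-group* if $m_{L,N}=0$ whenever $\mathbf 1\ne N\trianglelefteq L$ and $N\le\operatorname{Ker}\varphi_L$. Every $T$ has a largest quotient $B_K$-group $\beta_K(T)$. For $\pi\in\Sigma(T,P)$, one has $m(\pi)\neq0$ if and only if $\beta_K(T)\cong\beta_K(P)$ ([3], Corollaries 4.9 and 4.10).

We let $\operatorname{Aut}(T)$ and $\operatorname{Aut}(H)$ act on $\Sigma(T,H)$ by $\alpha\cdot s\cdot\theta=\theta^{-1}s\alpha^{-1}$. The symbol $\otimes_H$ denotes the tensor product over the group algebra of $\operatorname{Aut}(H)$.

## 3. The simple $\mathbb FB_K$-modules

**3.1. Definition:** Fix a base $(K,\mathcal G)$. A subgroup $X\le T\times T'$ is *admissible* if, for some $g\in\mathcal G$, we have $\varphi_T(x)=g\varphi_{T'}(y)$ for all $(x,y)\in X$. The category $\mathcal R=\mathcal R(K,\mathcal G)$ has the groups over the base as objects. The admissible subgroups of $T\times T'$ form an $\mathbb F$-basis of $\operatorname{Hom}_{\mathcal R}(T',T)$, and
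$$X\circ Y=|k_2(X)\cap k_1(Y)|\;X*Y.$$

This is the product of the incidence matrices of the relations, so it is associative. An *$\mathcal R$-module* is a linear functor from $\mathcal R$ to $\mathbb F$-vector spaces.

The graph of a morphism $s:T\to H$ gives arrows $s_*:T\to H$ and $s^*:H\to T$. By Goursat's lemma, an admissible $X$ equals $i_*a^*b_*j^*$, where $i,j$ are the inclusions of $p_1(X),p_2(X)$ and $a,b$ are surjective morphisms onto $q(X)$.

For $X\le T$ let $\delta_X=\{(x,x)\mid x\in X\}$. As $\delta_X\delta_Y=\delta_{X\cap Y}$, the elements $\epsilon_X=\sum_{Y\le X}\mu(Y,X)\delta_Y$ are orthogonal idempotents with sum $1$. So for a module $M$,
$$M(T)\cong\bigoplus_{X\le T}M^\circ(X),\qquad\text{where }M^\circ(X)=\epsilon_XM(X).$$
For $\pi\in\Sigma(T,P)$, the relation $\pi^*\delta_Y=\delta_{\pi^{-1}(Y)}\pi^*$ and (2.1) give
$$\epsilon_T\pi^*=\epsilon_T\pi^*\epsilon_P,\qquad \pi_*\epsilon_T=\epsilon_P\pi_*\epsilon_T,\qquad \pi_*\epsilon_T\pi^*=|\operatorname{Ker}\pi|\,m(\pi)\,\epsilon_P.\tag{3.2}$$

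**3.3. Notation:** Let $\Delta_H$ be the quotient of $\operatorname{Hom}_{\mathcal R}(H,-)$ by the span of the arrows factoring through groups of smaller order. For an $\mathbb F\operatorname{Aut}(H)$-module $V$, the *standard module* is $\Delta_{H,V}=\Delta_H\otimes_HV$. Let $J_{H,V}$ be its largest submodule vanishing at $H$, and put $S_{H,V}=\Delta_{H,V}/J_{H,V}$.

Let $\Gamma=\Gamma_{T,H}$ be the operator on $\mathbb F\Sigma(T,H)$ with matrix
$$\Gamma(s,t)=\frac1{|T|}\sum_{\substack{X\le T,\ s|_X=t|_X\\ s(X)=H}}|X|\,\mu(X,T),$$
and let $R(T,H)$ be its image.

The matrix is rational and symmetric, so $R(T,H)$ is the orthogonal complement of $\operatorname{Ker}\Gamma$. Its diagonal entries are the numbers $m(s)$.

**3.4. Proposition:** *The simple $\mathcal R$-modules are the $S_{H,V}$ with $V$ simple, and the pair $(H,V)$ is unique up to isomorphism. As $\operatorname{Aut}(T)$-modules,*
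$$\Delta^\circ_{H,V}(T)\cong\mathbb F\Sigma(T,H)\otimes_HV,\qquad J^\circ_{H,V}(T)\cong\operatorname{Ker}\Gamma\otimes_HV,\qquad S^\circ_{H,V}(T)\cong R(T,H)\otimes_HV.$$

**Proof:** The space $\Delta_H(T)$ has as basis the graphs of the elements of $\Sigma(X,H)$, for $X\le T$. Hence $\Delta_H(H)=\mathbb F\operatorname{Aut}(H)$, and the $\epsilon_Ts^*$ with $s\in\Sigma(T,H)$ form a basis of $\Delta_H^\circ(T)$.

The module $\Delta_{H,V}$ is generated by its value $V$ at $H$. So for simple $V$, its unique maximal submodule is $J_{H,V}$. By Yoneda's lemma, an $\operatorname{Aut}(H)$-submodule $V\subseteq M(H)$ killed by all arrows to smaller groups gives a map $\Delta_{H,V}\to M$. Taking $M$ simple and $H$ of least order with $M(H)\neq0$, we get $M\cong S_{H,V}$. The pair is unique because $S_{H,V}(T)\ne0$ forces $H$ to be a subquotient of $T$.

An element of $\Delta_H^\circ(T)$ generates a submodule vanishing at $H$ exactly when it is killed by all $t_*$ with $t\in\Sigma(T,H)$, since the other basic arrows $T\to H$ kill it anyway. In $\Delta_H(H)$ we have
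$$t_*\epsilon_Ts^*=\frac{|T|}{|H|}\sum_{\theta\in\operatorname{Aut}(H)}\Gamma(t,\theta s)\,\theta_*.$$
This proves the formulas for the regular module $V$. The general case follows by taking direct summands. ∎

Suppose $M$ has finite dimensional values. Let $[M]_L$ be the $\mathbb F\operatorname{Aut}(L)$-module in which each simple $V$ occurs as often as $S_{L,V}$ occurs in $M$. It is the sum of those composition factors of the $\operatorname{End}_{\mathcal R}(L)$-module $M(L)$ which are killed by the arrows factoring through smaller groups. A composition series of $M(T)$ gives an isomorphism of $\operatorname{Aut}(T)$-modules
$$M^\circ(T)\cong\bigoplus_LR(T,L)\otimes_L[M]_L,\tag{3.5}$$
where $L$ runs through the quotients of $T$ up to isomorphism. As $R(T,T)=\mathbb F\operatorname{Aut}(T)$, these relations determine the $[M]_L$ inductively on any class closed under quotients.

Now take $\mathcal G=\operatorname{Inn}K$, and view $G\times K$ as a group over $K$ by projection. Put $\underline M(G)=M(G\times K)^{G\times K}$, the fixed points under inner automorphisms.

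**3.6. Theorem:** *The assignment $M\mapsto\underline M$ is an exact functor to $\mathbb FB_K$-modules. The simple $\mathbb FB_K$-modules are, without repetition, the $\underline S_{H,V}$, where $(H,V)$ runs through the isomorphism classes of pairs of a group $H$ over $K$ and a simple $\mathbb F\operatorname{Out}(H)$-module $V$. The multiplicity of $\underline S_{H,V}$ in $\underline M$ is that of $V$ in $[M]_H$.*

**Proof:** Put $T=G\times K$ and $T'=G'\times K$. A $(G\times G'\times K)$-set $U$ gives a $(T,T')$-biset $\widehat U=K\times U$, with
$$(g,k)(x,u)(g',k')=\big(kxk',(g,g'^{-1},k)u\big).$$
This turns composition in $\mathcal P_K$ into the product of bisets. By Section 3 of [1], the map $\widehat U\mapsto|T'|^{-1}\sum_{y\in\widehat U}\operatorname{Stab}(y)$ turns the product of bisets into the product of Definition 3.1.

The stabilizers that arise are exactly the admissible subgroups. Their conjugacy classes correspond bijectively to those of the subgroups of $G\times G'\times K$. So $\operatorname{Hom}_{\mathcal P_K}(G',G)$ is identified with $b_T\operatorname{Hom}_{\mathcal R}(T',T)b_{T'}$, where the idempotent $b_T$ is the average of the inner automorphisms of $T$.

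Truncation by idempotents is exact. It induces a bijection from the simple modules that it does not kill to the simple modules of the truncated category ([13], Section 6.2). It remains to decide which $S_{H,V}$ survive. We have
$$\underline S_{H,V}(G)\cong\bigoplus_X\big(R(X,H)\otimes_HV\big)^{N_{G\times K}(X)},\tag{3.7}$$
where $X$ runs through the subgroups of $G\times K$ up to conjugation. Conjugation by $x\in X$ sends $s\otimes v$ to $s\otimes c_{s(x)}v$, where $c_h$ is conjugation by $h$. If $\operatorname{Inn}(H)$ acts non-trivially on the simple module $V$, it has no non-zero fixed vector, and (3.7) vanishes. Otherwise take $G=H$, and let $X$ be the graph of $\varphi_H$. Its normalizer acts on it by inner automorphisms, so its term in (3.7) is $V$. ∎

## 4. Semisimple extensions

An *extension* of $Q$ is a group $E$ with a surjection $E\to Q$. We regard it as a group over the base $(Q,\mathbf 1)$, and indicate this base by a subscript $Q$. Products of extensions are fibre products over $Q$.

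**4.1. Definition:** An extension $E$ with kernel $N$ is *simple* if $N$ is a minimal normal subgroup of $E$, and *semisimple* if $N$ is generated by such subgroups. In the semisimple case, the *type* of a minimal normal subgroup $N_0\le N$ is:

- the isomorphism class of the $Q$-module $N_0$, if $N_0$ is abelian;
- the isomorphism class of the simple extension $E/C_N(N_0)$, otherwise.

The extension is *homogeneous of type $\chi$* if all these subgroups have type $\chi$. We allow $N=\mathbf 1$.

The kernel of a semisimple extension is a direct product of minimal normal subgroups, so the extension is a product of simple ones. Grouping them by type gives a canonical decomposition $E=\prod_\chi E_\chi$ into homogeneous extensions. A surjection over $Q$ sends a minimal normal subgroup to $\mathbf 1$ or to one of the same type. Hence quotients of semisimple extensions are semisimple, and $\Sigma_Q(T,H)=\prod_\chi\Sigma_Q(T_\chi,H_\chi)$.

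**4.2. Lemma:**

1. *A subgroup of a product of semisimple extensions which maps onto each factor is a semisimple extension.*
2. *For semisimple extensions $T$ and $H$ of $Q$, we have $\Gamma_{T,H}=\bigotimes_\chi\Gamma_{T_\chi,H_\chi}$.*

**Proof:** 1. We may assume that the factors $E_i$ are simple, with kernels $N_i$. We may also assume that the subgroup $X$ does not project injectively to any smaller subproduct. Then $X\cap N_i$ is non-trivial and normal in $E_i$, so it equals $N_i$. Thus $X$ is the whole product.

2. For $X\le T$ mapping onto $Q$, let $X_\chi$ be its image in $T_\chi$, and put $\widetilde X=\prod_\chi X_\chi$. This is a closure operator. Suppose $\widetilde X=T$. Then $X$ is semisimple by 1. The part of type $\chi$ of its kernel maps onto the kernel of $T_\chi$, and trivially to the other factors. So $X=T$.

By Rota's closure theorem, $\mu(X,T)=0$ unless $X=\widetilde X$, and in that case $\mu(X,T)=\prod_\chi\mu(X_\chi,T_\chi)$. For such $X$, the index $|T:X|$ and the conditions $s|_X=t|_X$ and $s(X)=H$ also split over the types. ∎

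We return to an arbitrary base.

**4.3. Lemma** ([4])**:** *Let $s,t\in\Sigma(T,H)$, and let $\pi:T\to P$ be the map $(s,t)$ onto its image in $H\times H$. If $P$ does not contain the diagonal, then $\Gamma(s,t)=0$. Otherwise $B=k_1(P)$ is a normal subgroup of $H$ contained in $\operatorname{Ker}\varphi_H$, the maps $s$ and $t$ agree modulo $B$, and*
$$\Gamma(s,t)=m(\pi)\,\mu_{\trianglelefteq}(\mathbf 1,B)/|B|,$$
*where $\mu_\trianglelefteq$ is the Möbius function of the lattice of normal subgroups of $H$.*

**Proof:** The sum defining $\Gamma(s,t)$ runs over the $X$ for which $\pi(X)$ is the diagonal, so (2.1) applies. The subgroups of $H\times H$ containing the diagonal are the groups $H\times_{H/B'}H$ with $B'\trianglelefteq H$. Finally $B=s(\operatorname{Ker}t)\le\operatorname{Ker}\varphi_H$. ∎

**4.4. Notation:** Let $N_H$ be the product of the minimal normal subgroups of $H$ contained in $\operatorname{Ker}\varphi_H$, and put $\overline H=H/N_H$. For $f\in\Sigma(T,\overline H)$, let $\Sigma_f\subseteq\Sigma(T,H)$ be the set of surjective lifts of $f$. When $\Sigma_f\ne\emptyset$, put $M_f=\bigcap_{s\in\Sigma_f}\operatorname{Ker}s$ and $T_f=T/M_f$.

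By Lemma 4.2, $T_f$ is a semisimple extension of $\overline H$. Moreover $\Sigma_f=\Sigma_{\overline H}(T_f,H)$.

**4.5. Theorem:** *The operator $\Gamma_{T,H}$ preserves each $\mathbb F\Sigma_f$, and acts on it as*
$$m_{T,M_f}\bigotimes_\chi\Gamma_{T_{f,\chi},H_\chi}.$$

**Proof:** If $\mu_\trianglelefteq(\mathbf 1,B)\ne0$, then $B$ is a join of minimal normal subgroups. So by Lemma 4.3, $\Gamma(s,t)\ne0$ forces $s$ and $t$ to agree modulo $N_H$. By (2.1), the block indexed by $f$ is $m_{T,M_f}$ times the operator $\Gamma$ on $\mathbb F\Sigma_{\overline H}(T_f,H)$. Now apply Lemma 4.2. ∎

## 5. Two eigenvalue computations

Since $\Gamma$ is rational, we may study it over $\mathbb C$. We do so in this section and the next.

Let $G_n$ be either $GL_n(k)$, for a field $k$ with $q$ elements, or $C\wr S_n$, for a group $C$. In the first case, $\operatorname{Inj}(n,r)$ is the set of linear injections $k^n\to k^r$. In the second, it is the set of $n$-tuples of points lying in distinct orbits of a free $C$-set $\Omega$ with $r$ orbits.

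We recall some facts from [21]. Write $\circ$ for parabolic induction in the first case, and for induction from $G_a\times G_b$ in the second. For a partition $\lambda$, let $\pi_\lambda$ be the corresponding unipotent representation, or the representation inflated from the symmetric group, with $\pi_{(n)}$ trivial. Each irreducible representation of $G_n$ is uniquely of the form $\rho=\rho_0\circ\pi_\lambda$, where $\rho_0$ is irreducible and its cuspidal support does not contain the trivial character of $G_1$. Pieri's rule reads
$$\mathbb C\operatorname{Inj}(n,r)\otimes_{\mathbb CG_n}\rho=\rho\circ\pi_{(r-n)}=\bigoplus_\nu\rho_0\circ\pi_\nu,$$
where $|\nu|=|\lambda|+r-n$ and $\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots$. So $\mathbb C\operatorname{Inj}(n,r)$ is a multiplicity free $(G_r\times G_n)$-module.

**5.1. Notation:** We denote its irreducible components by $I_{\rho,\nu}$. The *content* of a box $b$ in row $i$ and column $j$ is $c(b)=j-i$. For $\tau\in\mathbb Q$, let $\mathcal N_\tau$ be the sum of the $I_{\rho,\nu}$ such that $\nu/\lambda$ has a box of content $\tau-n$.

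**5.2. Definition:** 1. Let $Z_0\subseteq Z$ and $U_0\subseteq U$ be $k$-spaces, and let $d\in\mathbb Z$. Put
$$z=\dim Z_0,\qquad r=\dim Z/Z_0,\qquad n=\dim U_0,\qquad u=\dim U/U_0.$$
Let $\mathcal X$ be the set of linear maps $s:U\to Z$ inducing an injection $U_0\to Z/Z_0$. The operator $\Lambda=\Lambda(d;Z_0,Z;U_0,U)$ on $\mathbb C\mathcal X$ is given by the formal sums
$$\Lambda s=\sum_{Y\cap(Z_0+sU_0)=0}\mu(Y)\,q^{-d\dim Y}\,t_Ys,\qquad t_Ys=\sum_{g\in\operatorname{Hom}(U,Y)}(s+g).$$
Here $Y$ runs through subspaces of $Z$, and $\mu(Y)=(-1)^jq^{j(j-1)/2}$ for $j=\dim Y$.

2. In the wreath product case, call $t$ a *$j$-move* of $s$ if it differs from $s$ in exactly $j$ entries, and these entries of $t$ lie in orbits not meeting $s$. The operator $\Theta$ on $\mathbb C\operatorname{Inj}(n,r)$ has entry
$$\gamma_r(j)=(-1)^j\prod_{i=n+j}^{r-1}|C|(\tau-i)$$
at $(s,t)$ if $t$ is a $j$-move of $s$. Its other entries are $0$.

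**5.3. Proposition:** *If $z=u=0$, then $\Lambda$ acts on $I_{\rho,\nu}$ by $\prod_{b\in\nu/\lambda}(1-q^{n+c(b)-d})$. The operator $\Theta$ acts on $I_{\rho,\nu}$ by $\prod_{b\in\nu/\lambda}|C|(\tau-n-c(b))$. Their kernels are therefore $\mathcal N_d$ and $\mathcal N_\tau$.*

**Proof:** Both operators commute with $G_r\times G_n$, so they are scalar on each component. They are the identity for $r=n$. We use induction on $r$, by means of a central element $D_r\in\mathbb CG_r$.

*The linear case.* For a line $\ell\subseteq Z$, let $e_\ell$ be the average of the group $P_\ell=\{g\in GL(Z)\mid(g-1)Z\subseteq\ell\}$. Put $D_r=\sum_\ell e_\ell$. We claim that $D_r$ acts on $\rho_0\circ\pi_\nu$ by $\sum_{b\in\nu}q^{c(b)}$.

Realize this representation as the sum of the spaces $\pi_\nu(Y)\otimes\rho_0(Z/Y)$, over the subspaces $Y$ of dimension $|\nu|$. If $\ell\not\subseteq Y$, the pointwise stabilizer of $Y$ in $P_\ell$ maps onto the analogous subgroup of $GL(Z/Y)$. That subgroup has no non-zero fixed vector in $\rho_0$, by the condition on the cuspidal support, so $e_\ell$ kills the summand. If $\ell\subseteq Y$, then $P_\ell$ acts through the analogous subgroup of $GL(Y)$. We may thus assume $|\nu|=r$, so that $\pi_\nu$ occurs in the permutation module on complete flags $F$.

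Let $T_i$ be the usual generators of the Hecke algebra of this module. The operator $T_1\cdots T_{j-1}$ sends $F$ to the sum of the flags $(\ell,\ell+F_1,\dots,\ell+F_{j-2},F_j,\dots)$, over the lines $\ell\subseteq F_j$ not in $F_{j-1}$. Its adjoint sends the flag indexed by $\ell$ to the sum of the $q^{j-1}$ flags in the orbit $P_\ell F$. Hence $D_r$ acts as
$$\sum_jq^{1-j}\,T_{j-1}\cdots T_1T_1\cdots T_{j-1}.$$
This is the sum of the Jucys–Murphy elements. Its value on the representation indexed by $\nu$ is $\sum_{b\in\nu}q^{c(b)}$ (see [17]), which proves the claim.

Now let $Z'$ be a hyperplane containing $sU$. A subspace $Y\not\subseteq Z'$ equals $Y'+\ell$, with $Y'=Y\cap Z'$, for exactly $q^{\dim Y'}$ lines $\ell$. Moreover $\mu(Y)=-q^{\dim Y'}\mu(Y')$ and $Y\cap sU=Y'\cap sU$. So
$$\Lambda_rs=\Big(1-q^{-d}\sum_{\ell\not\subseteq Z'}t_\ell\Big)\Lambda_{r-1}s.$$
On injections into $Z'$ we have $t_\ell=q^ne_\ell$ for $\ell\not\subseteq Z'$, while the $e_\ell$ with $\ell\subseteq Z'$ add up to $D_{r-1}$. Therefore
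$$\Lambda_rs=\big(1-q^{n-d}(D_r-D_{r-1})\big)\Lambda_{r-1}s.\tag{5.4}$$

*The wreath product case.* Let $D_r$ be the sum of the involutions in $G_r$ which exchange two orbits of $\Omega$ and fix the other points. By the formula for induced characters and Frobenius' formula for the sum of transpositions, $D_r$ acts on $\rho_0\circ\pi_\nu$ by $|C|\sum_{b\in\nu}c(b)$ plus a constant depending only on $\rho_0$. For $s$ avoiding the last orbit $O$, we claim that
$$\Theta_rs=\big(|C|(\tau-n)-(D_r-D_{r-1})\big)\Theta_{r-1}s.\tag{5.5}$$

Indeed, $D_r-D_{r-1}$ sends a tuple avoiding $O$ to $(r-1-n)|C|$ times itself, plus all the tuples obtained by moving one entry into $O$. So only moves of $s$ occur on the right. A $j$-move avoiding $O$ has coefficient $|C|(\tau-r+1)\gamma_{r-1}(j)=\gamma_r(j)$. A $j$-move meeting $O$ comes from one $(j-1)$-move and from $(r-n-j)|C|$ $j$-moves. Its coefficient is
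$$-\gamma_{r-1}(j-1)-(r-n-j)|C|\gamma_{r-1}(j)=\gamma_r(j).$$

*Conclusion.* For $r>n$, the subspace $\mathbb C\operatorname{Inj}(n,r-1)$ generates $\mathbb C\operatorname{Inj}(n,r)$ under $G_r$. So one of its components $I_{\rho,\nu'}$ has non-zero projection to $I_{\rho,\nu}$. By Pieri's rule, $\nu/\nu'$ is a single box $b$. Projecting (5.4) or (5.5) shows that the eigenvalue for $\nu$ is the eigenvalue for $\nu'$ times the stated factor for $b$. ∎

## 6. Homogeneous extensions

Let $T$ and $H$ be homogeneous extensions of $Q$ of the same type, with $\Sigma_Q(T,H)\neq\emptyset$.

Suppose first that the type is that of a simple extension $E$ with non-abelian kernel $N$. Then $H\cong E^n$ and $T\cong E^r$. Put
$$C=\operatorname{Aut}_Q(E),\qquad\tau=|N|\,m_{E,N}/|C|.$$
Every surjection $T\to E$ over $Q$ is a projection followed by an element of $C$. So $\Omega=\Sigma_Q(T,E)$ is a free $C$-set with $r$ orbits, and $\Sigma_Q(T,H)=\operatorname{Inj}(n,r)$.

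**6.1. Lemma:** *We have $m(E^{i+1}\to E^i)=|C|(\tau-i)/|N|$, and $\Gamma_{T,H}=|N|^{n-r}\Theta$.*

**Proof:** The first formula is known (see [11, 14]), and we recall the argument. For a surjection $\pi:X\to P$ put $\omega(X\to P)=|\operatorname{Ker}\pi|\,m(\pi)$. Möbius inversion gives $\sum_Y\omega(Y\to P)=|X|/|P|$, where $Y$ runs through the subgroups of $X$ mapping onto $P$.

Apply this to $P=E^i$ and $X=P\times_QE'$, for each $E'\le E$ mapping onto $Q$, and invert over $E'$. This gives $\omega(E\to Q)=\sum_Y\omega(Y\to P)$, over the $Y\le P\times_QE$ mapping onto both factors. These are the whole group and the graphs of the $i|C|$ surjections $P\to E$. Each graph contributes $1$, and the first formula follows.

The image of $(s,t)$ contains the diagonal exactly when $t$ is a $j$-move of $s$ for some $j$. It is then isomorphic to $E^{n+j}$, and in Lemma 4.3 we have $B\cong N^j$ and $\mu_\trianglelefteq(\mathbf 1,B)=(-1)^j$. This gives the second formula. ∎

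Suppose next that the type is a simple $Q$-module $W$. Let $k=\operatorname{End}_Q(W)$, $q=|k|$ and $d=\dim_kW$. Let $A$ be the kernel of $H\to Q$, and $A_1=A\cap\Phi(H)$. Put
$$Z_0=Z^1(Q,W)\subseteq Z=Z^1(T,W),\qquad U=\operatorname{Hom}_Q(A,W),$$
and let $U_0\subseteq U$ be the annihilator of $A_1$. Thus $A_1\cong W^u$ and $A/A_1\cong W^n$. If $W$ is non-trivial, then $z=d+\dim H^1(Q,W)$. If $W$ is trivial, then $d=1$. So either $z\ge d$, or $z=0$ and $d=1$.

**6.2. Lemma:** *There is a bijection $\Sigma_Q(T,H)\cong\mathcal X$ under which $\Gamma_{T,H}=\Lambda$. The group $\operatorname{Aut}_Q(H)$ becomes the group of substitutions $s\mapsto sg+a$, where $a\in\operatorname{Hom}(U,Z_0)$ and $g\in GL(U)$ satisfies $(g-1)U\subseteq U_0$.*

**Proof:** Write $A=A_0\times A_1$ as a $Q$-module. Since $A_0$ is semisimple and meets $\Phi(H)$ trivially, it has a complement $H_1$ which is an intersection of maximal subgroups. In particular $H_1\cap A=A_1$. Fix a homomorphism $s_\circ:T\to H_1$ over $Q$. The homomorphisms $T\to H$ over $Q$ are then the maps $x\mapsto c(x)s_\circ(x)$, with $c\in Z^1(T,A)=\operatorname{Hom}_k(U,Z)$.

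Let $B$ be the kernel of $T\to Q$. A maximal subgroup $X$ with $XB=T$ is the zero set of an element of $Z$, because $T/(X\cap B)\cong W\rtimes Q$. A subgroup with $\mu(X,T)\ne0$ is an intersection of maximal subgroups. So if also $XB=T$, it is the common zero set $X_Y$ of a subspace $Y\subseteq Z$ with $Y\cap Z_0=0$.

Conversely, such a $Y$ embeds in $\operatorname{Hom}_Q(B,W)$. A basis of $Y$ therefore gives a surjection $T\to W^{\dim Y}\rtimes Q$, under which $X_Y$ is the preimage of $Q$. It follows that $|T:X_Y|=q^{d\dim Y}$, that $\mu(X_Y,T)=\mu(Y)$, and that $Y$ is the space of all cocycles vanishing on $X_Y$.

Two homomorphisms thus agree on $X_Y$ exactly when their cocycles differ by an element of $\operatorname{Hom}(U,Y)$. As $A_1\le\Phi(H)$, the homomorphism given by $c$ maps $X_Y$ onto $H$ exactly when it maps $X_Y\cap B$ onto $A/A_1$. The cocycles vanishing on $X_Y\cap B$ form $Z_0+Y$, so this says that $c$ induces an injection $U_0\to Z/(Z_0+Y)$. This proves the first assertion.

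Taking $T=H$, we see that an automorphism over $Q$ is given by an element of $Z^1(Q,A)$ and an automorphism of the module $A$ fixing $A_1$ pointwise. Dualizing gives the second assertion. ∎

Fix a non-trivial additive character $\psi$ of $k$, and decompositions $Z=Z_0\oplus Z_1$ and $U=U_0\oplus U_1$. Write elements of $\mathcal X$ as pairs $(a,s')$, with $a:U\to Z_0$ and $s':U\to Z_1$. When $z=0$, write them instead as $(s_0,s_1)$, with $s_i:U_i\to Z$. For linear maps $\zeta:Z_0\to U$ and $\xi:Z\to U_1$, put
$$v(\zeta,s')=\sum_a\psi(\operatorname{tr}a\zeta)\,(a,s'),\qquad w(s_0,\xi)=\sum_{s_1}\psi(\operatorname{tr}\xi s_1)\,(s_0,s_1).$$
Each family is a basis of $\mathbb C\mathcal X$.

**6.3. Theorem:** *The kernel of $\Gamma_{T,H}$ is as follows.*

*(a) For a non-abelian type, it is $\mathcal N_\tau$.*

*(b) If $z=u=0$, it is $\mathcal N_\tau$ with $\tau=1$.*

*(c) Let $z=0$ and $u=1$. For each $\xi$, the $w(s_0,\xi)$ with $\xi s_0=0$ span a copy of $\mathbb C\operatorname{Inj}(U_0,\operatorname{Ker}\xi)$. The kernel is the sum of the subspaces $\mathcal N_0$ of these copies.*

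*(d) Let $z=d$. For each $\zeta$ with $U=U_0\oplus\operatorname{Im}\zeta$ and each linear map $\iota:\operatorname{Im}\zeta\to Z_1$, the $v(\zeta,s')$ with $s'$ extending $\iota$ span a copy of $\mathbb C\operatorname{Inj}(U_0,Z_1)$. The kernel is the sum of the subspaces $\mathcal N_0$ of these copies.*

*In all other cases $\Gamma_{T,H}$ is invertible.*

**Proof:** Cases (a) and (b) follow from Proposition 5.3 and Lemmas 6.1 and 6.2. For the rest we use two reductions of $\Lambda$, valid for every $d\in\mathbb Z$.

*First reduction.* The subspaces $Y$ occurring in $\Lambda(a,s')$ are the graphs of the linear maps $b:Y_1\to Z_0$, where $Y_1\subseteq Z_1$ and $Y_1\cap s'U_0=0$. For $g:U\to Y_1$, the sum $\sum_b\psi(-\operatorname{tr}bg\zeta)$ is $q^{z\dim Y_1}$ if $g\zeta=0$, and $0$ otherwise. With $I=\operatorname{Im}\zeta$, we get
$$\Lambda v(\zeta,s')=\sum_{Y_1\cap s'U_0=0}\mu(Y_1)\,q^{(z-d)\dim Y_1}\sum_{g\in\operatorname{Hom}(U/I,Y_1)}v(\zeta,s'+g).$$
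So $\zeta$ and $s'|_I$ are preserved. Choose a complement $U'$ of $I$ such that $U_0=(U_0\cap I)\oplus(U_0\cap U')$. The block for given $\zeta$ and $s'|_I$ is then
$$\Lambda\big(d-z;\ s'(U_0\cap I),Z_1;\ U_0\cap U',U'\big).$$

*Second reduction.* If $z=0$, summing over $\operatorname{Hom}(U_1,Y)$ gives
$$\Lambda w(s_0,\xi)=\sum_{\substack{Y\subseteq\operatorname{Ker}\xi\\Y\cap s_0U_0=0}}\mu(Y)\,q^{(u-d)\dim Y}\sum_{g\in\operatorname{Hom}(U_0,Y)}w(s_0+g,\xi).$$
So $\xi$ and $\eta=\xi s_0$ are preserved. Choose $\sigma:U_0\to Z$ with $\xi\sigma=\eta$ and $\sigma(\operatorname{Ker}\eta)=0$, and write $s_0=\sigma+s''$ with $s'':U_0\to\operatorname{Ker}\xi$. Then $s_0$ is injective exactly when $s''$ is injective on $\operatorname{Ker}\eta$. Also $s_0U_0\cap\operatorname{Ker}\xi=s''(\operatorname{Ker}\eta)$. The block for given $\xi$ and $\eta$ is therefore
$$\Lambda\big(d-u;\ 0,\operatorname{Ker}\xi;\ \operatorname{Ker}\eta,U_0\big).$$

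Unless $z=u=0$, one of these reductions lowers both $d$ and $\dim Z+\dim U$. By induction and Proposition 5.3, $\Lambda$ is invertible whenever $d<0$. It is then also invertible if $z>d$, or if $z=0$ and $u>d$. This proves the last assertion. It also shows that an operator with $d=0$ is invertible unless its parameters $z$ and $u$ both vanish.

In case (c), the second reduction gives blocks with $d=0$, and only those with $\eta=0$ can be singular. In case (d), the first reduction gives blocks with $d=0$, and only those with $U=U_0\oplus I$ can be singular. By Proposition 5.3, these blocks have kernel $\mathcal N_0$. ∎

## 7. The evaluations of the simple modules

**7.1. Theorem:** *Let $H$ be a group over $K$, and $V$ a simple $\mathbb F\operatorname{Out}(H)$-module. For every finite group $G$,*
$$\underline S_{H,V}(G)\cong\bigoplus_T\bigg(\Big(\bigoplus_f\bigotimes_\chi R_{\overline H}(T_{f,\chi},H_\chi)\Big)\otimes_HV\bigg)^{N_{G\times K}(T)},$$
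*where*

- *$T$ runs through the subgroups of $G\times K$, up to conjugation;*
- *$f$ runs through the elements of $\Sigma(T,\overline H)$ such that $\Sigma_f\ne\emptyset$ and $\beta_K(T)\cong\beta_K(T_f)$;*
- *$\chi$ runs through the types occurring in the extension $H\to\overline H$;*
- *$R_{\overline H}(T_{f,\chi},H_\chi)$ is the orthogonal complement of the subspace given in Theorem 6.3.*

*The groups $N_{G\times K}(T)$ and $\operatorname{Aut}(H)$ act through their permutation actions on $\Sigma(T,H)$.*

**Proof:** Insert Theorems 4.5 and 6.3 into (3.7). The condition on $\beta_K$ says that $m_{T,M_f}\ne0$. ∎

**7.2. Remarks:** 1. No rank is left to compute. The projection onto $I_{\rho,\nu}$ is a central idempotent of $\mathbb C[G_r\times G_n]$. So Theorem 6.3 expresses the orthogonal projection $\Pi_T$ onto $R(T,H)$ in terms of characters, and
$$\dim\underline S_{H,V}(G)=\sum_T\frac1{|N_{G\times K}(T)|\,|\operatorname{Aut}(H)|}\sum_{x,\theta,s}\operatorname{tr}(\theta\mid V)\;\Pi_T(s,\theta sc_x^{-1}),$$
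with $x\in N_{G\times K}(T)$, $\theta\in\operatorname{Aut}(H)$ and $s\in\Sigma(T,H)$.

2. For $K=\mathbf 1$, the non-zero $\underline S_{H,V}(G)$ are the simple modules of the double Burnside algebra $\mathbb FB(G,G)$ (see [6]). The theorem gives all their dimensions.

## 8. The composition factors of the standard modules

We start with the homogeneous case, over $\mathbb C$.

**8.1. Notation:** Let $E$ and $H$ be homogeneous extensions of $Q$ of type $\chi$. Define $\mathcal D_Q(E,H)\subseteq\mathbb C\Sigma_Q(E,H)$ to be the whole space if $E\cong H$. Suppose next that $E$ maps onto $H$ with $r>n$, and that $E\cong W^{r-n}\rtimes H$ if the type is abelian.

- In cases (a) and (b) of Theorem 6.3, $\mathcal D_Q(E,H)$ is the sum of the $I_{\rho,\nu}$ for which $\nu/\lambda$ lies in a single row and its last box has content $\tau-n$.
- In cases (c) and (d), if $r=n+1$, it is the kernel of $\Gamma_{E,H}$ described there.

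In every other situation it is zero.

**8.2. Proposition:** *For homogeneous extensions $T$ and $H$ of type $\chi$, composition of surjections induces an isomorphism*
$$\bigoplus_ER_Q(T,E)\otimes_E\mathcal D_Q(E,H)\longrightarrow\mathbb C\Sigma_Q(T,H),$$
*where $E$ runs through the homogeneous extensions of type $\chi$, up to isomorphism.*

**Proof:** We work in $\mathcal R(Q,\mathbf 1)$, and tensor with an irreducible representation $\rho$ of $\operatorname{Aut}_Q(H)$. The term $E=H$ is a complement of $J^\circ_{H,\rho}(T)$. Call $\rho$ *singular* if $J^\circ_{H,\rho}(T)\ne0$ for some homogeneous $T$ of type $\chi$. If $\rho$ is not singular, there is no other term. We list the singular $\rho$ using Theorem 6.3.

In cases (a) and (b), $\rho=\rho_0\circ\pi_\lambda$ is singular exactly when there is a box $(i,j)$ of content $\tau-n$ with $\lambda_i<j\le\lambda_{i-1}$, where $\lambda_0=\infty$. This box is unique, and $J^\circ_{H,\rho}(T)$ is the sum of the Pieri constituents with $\nu_i\ge j$. The smallest such $\nu$ is the partition $\lambda^+$ obtained by lengthening row $i$ to $j$.

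For the other cases, put $h(r,n)=\dim\pi_{(r-n,1^n)}$ if $0\le n<r$, and $h(r,n)=0$ otherwise. Let $\mathrm{St}=\pi_{(1^n)}$. For $r>n$, the space $\mathcal N_0$ is the single component $I_{\mathrm{St},(r-n,1^n)}$. By Pieri's rule, $\mathrm{St}\circ\pi_{(r-n)}$ has dimension $h(r,n)+h(r,n-1)$.

In case (c), the copies in Theorem 6.3 span the fixed space of the group $\{g\mid g|_{U_0}=1\}$. So the only singular $\rho$ is the inflation of $\mathrm{St}$. Put $F(r,n)=\sum_\xi h(\dim\operatorname{Ker}\xi,n)$.

In case (d), the $v(\zeta,s')$ with fixed $\zeta$ span an eigenspace of the translation group $\operatorname{Hom}(U,Z_0)$. If $U=U_0\oplus\operatorname{Im}\zeta$, the stabilizer of this eigenspace is $\operatorname{Hom}(U,Z_0)\rtimes GL(U_0)$. By Clifford theory, the singular $\rho$ are those induced from the product of such an eigencharacter and $\mathrm{St}$. Put $F(r,n)=q^{ru}h(r,n)$.

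In both (c) and (d), a singular $\rho$ therefore satisfies
$$\dim J^\circ_{H,\rho}(T)=F(r,n),\qquad\dim S^\circ_{H,\rho}(T)=F(r,n-1).$$

Now let $\rho$ be singular. For abelian type, Lemma 6.2 shows that any $T$ mapping onto $H$ maps onto $W^{r-n}\rtimes H$. So in all four cases there is a unique smallest $E$ with $\sigma=J^\circ_{H,\rho}(E)\ne0$. Moreover $\sigma=\mathcal D_Q(E,H)\otimes_H\rho$, and no extension other than $E$ and $H$ contributes to the sum.

By minimality and (3.2), $\sigma$ is killed by all arrows to smaller groups. We get a map $\Delta_{E,\sigma}\to J_{H,\rho}$ which is injective at $E$, so its kernel lies in $J_{E,\sigma}$. By (3.2) it is given by composition of surjections. It therefore induces an injection
$$R_Q(T,E)\otimes_E\sigma\longrightarrow J^\circ_{H,\rho}(T).$$
It remains to compare dimensions.

In cases (a) and (b) we have $\sigma=\rho_0\circ\pi_{\lambda^+}$, and the distinguished box of $\sigma$ is $(i+1,\lambda_i+1)$. So the source is the sum of the Pieri constituents for $\lambda^+$ with $\nu_{i+1}\le\lambda_i$. These are exactly the Pieri constituents for $\lambda$ with $\nu_i\ge j$.

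In cases (c) and (d) we have $E=W\rtimes H$, which has the same $z$ and $u$ as $H$. Let $\sigma'$ be an irreducible constituent of $\sigma$. If $\sigma'$ were not singular, the source would have dimension at least
$$\frac{|\Sigma_Q(T,E)|}{|\operatorname{Aut}_Q(E)|}=\frac{q^z(q^r-q^n)}{|\operatorname{Aut}_Q(E)|}\,|\Sigma_Q(T,H)|.$$
For large $r$ this exceeds the dimension of the target. So $\sigma'$ is singular. It then contributes $F(r,n)$ to the dimension of the source, and this is the dimension of the target. ∎

The proof characterizes $\mathcal D_Q(E,H)$, for $E\not\cong H$, without any choices. It consists of the $\operatorname{Aut}_Q(H)$-isotypic parts of $\operatorname{Ker}\Gamma_{E,H}$ which occur for no smaller $E$. It is therefore compatible with isomorphisms and defined over $\mathbb Q$, and we now take it with coefficients in $\mathbb F$.

For semisimple extensions put $\mathcal D_Q(E,P)=\bigotimes_\chi\mathcal D_Q(E_\chi,P_\chi)$. By Lemma 4.2, Proposition 8.2 then holds for all semisimple extensions.

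**8.3. Notation:** Let $L$ and $H$ be groups over $K$, and let $\pi:L\to Q=\overline L$ be the projection. Sorting the $s\in\Sigma(L,H)$ by the image $P\le Q\times H$ of $(\pi,s)$ gives $\Sigma(L,H)=\bigsqcup_P\Sigma_Q(L,P)$. Each such $P$ is a semisimple extension of $Q$. Put
$$\mathcal D(L,H)=\bigoplus_P\mathcal D_Q(L,P)\subseteq\mathbb F\Sigma(L,H).$$

**8.4. Theorem:** *For all groups $L$ and $H$ over $K$, and every finite dimensional $\mathbb F\operatorname{Aut}(H)$-module $V$,*
$$[\Delta_{H,V}]_L\cong\mathcal D(L,H)\otimes_HV.$$
*Thus the multiplicity of a simple module $\underline S_{L,V'}$ in $\underline\Delta_{H,V}$ is that of $V'$ in $\mathcal D(L,H)\otimes_HV$.*

**Proof:** Let $\mathcal G'$ be the automorphism group of $Q=\overline L$ as a group over $K$, and let primes refer to the base $(Q,\mathcal G')$. There are forgetful functors $\mathcal R(Q,\mathbf 1)\to\mathcal R'\to\mathcal R$. We have $\operatorname{Aut}'(L)=\operatorname{Aut}(L)$, since automorphisms over $K$ preserve $N_L$.

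*Step 1: restricting a module $M$ to $\mathcal R'$ does not change $[M]_L$.*

By a composition series of $M(L)$, we may assume that $M$ is simple. For this step write $M=S_{H,V}$. Only the case $|H|<|L|$ needs proof.

Let $\mathcal A=\epsilon_L\operatorname{End}_{\mathcal R(Q,\mathbf 1)}(L)\epsilon_L$. Call a simple $\mathcal A$-module *essential* if it is killed by the elements factoring through smaller groups. It suffices to show that $\mathbb F\Sigma(L,H)/\operatorname{Ker}\Gamma$ has no essential composition factor.

Any $s\in\Sigma_f$ maps $N_L$ into $N_H$, so $f$ factors through $Q$. For $X\le L\times_QL$, the element $\epsilon_LXs^*$ of $\Delta_H(L)$ is zero or a multiple of some $\epsilon_Lt^*$. In the second case $p_1(X)=L$ and $t(x)=s(y)$ for all $(x,y)\in X$, so $t\in\Sigma_f$. Each $\mathbb F\Sigma_f$ is therefore an $\mathcal A$-submodule, and we treat these blocks separately.

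Suppose $M_f\neq\mathbf 1$. Choose a minimal normal subgroup $N_0\le M_f$ of $L$, with projection $\pi_0:L\to L/N_0$. Then $N_0\le N_L$. If $m(\pi_0)=0$, then $m_{L,M_f}=0$, and the block lies in $\operatorname{Ker}\Gamma$. Otherwise, by (3.2), $\epsilon_L\pi_0^*\pi_{0*}\epsilon_L$ acts on the block as a non-zero scalar. So the block has no essential factor.

Suppose $M_f=\mathbf 1$. Then $L=T_f$ is a semisimple extension of $\overline H$, so $\operatorname{Ker}f=N_L$ and $f$ identifies $Q$ with $\overline H$. By Proposition 3.4 for the base $(Q,\mathbf 1)$, the block modulo $\operatorname{Ker}\Gamma$ is a sum of modules $S^\circ_{H,\rho}(L)$. Each of them is zero or simple, and none is essential, because $|H|<|L|$.

*Step 2: the multiplicities over $\mathcal R'$.*

For any semisimple extension $E$ of $Q$, define $\mathcal D(E)=\bigoplus_P\mathcal D_Q(E,P)\subseteq\mathbb F\Sigma(E,H)$ as in Notation 8.3. These spaces are compatible with isomorphisms over $(Q,\mathcal G')$ and with $\operatorname{Aut}(H)$. Let $T$ be a semisimple extension of $Q$. Summing Proposition 8.2 over $P$ shows that composition is an isomorphism
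$$\bigoplus_ER_Q(T,E)\otimes_{\mathbb F\operatorname{Aut}_Q(E)}\mathcal D(E)\longrightarrow\mathbb F\Sigma(T,H).$$

For $\gamma\in\mathcal G'$, let $E^\gamma$ be $E$ with its map to $Q$ composed with $\gamma$. Theorem 4.5 gives $R'(T,E)=\bigoplus_\gamma R_Q(T,E^\gamma)$. The group $\operatorname{Aut}'(E)$ permutes these summands with stabilizer $\operatorname{Aut}_Q(E)$. Its orbits correspond to the isomorphism classes of the extensions $E^\gamma$. So the isomorphism above can be written
$$\bigoplus_ER'(T,E)\otimes_{\mathbb F\operatorname{Aut}'(E)}\mathcal D(E)\longrightarrow\mathbb F\Sigma(T,H),$$
where $E$ is now taken up to isomorphism over $(Q,\mathcal G')$. In this form it commutes with $\operatorname{Aut}'(T)$ and $\operatorname{Aut}(H)$.

Tensor with $V$ and compare with (3.5) for $\mathcal R'$. Semisimple extensions are closed under quotients, so the restriction $M'$ of $\Delta_{H,V}$ satisfies $[M']_E\cong\mathcal D(E)\otimes_HV$ for each of them. Take $E=L$ and apply Step 1. ∎

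**8.5. Corollary** (Bouc [3])**:** *The composition factors of $\mathbb FB_K$ are the $\underline S_{L,\mathbb F}$, for $B_K$-groups $L$, each occurring once. Its ideals correspond to the sets of isomorphism classes of $B_K$-groups which contain, together with $L$, every $B_K$-group mapping onto $L$.*

**Proof:** The module $\mathbb FB_K$ is represented by the trivial group, so it equals $\underline M$ for $M=\operatorname{Hom}_{\mathcal R}(K,-)b_K$. For $H\le K$, every admissible $X\le T\times H$ has $k_2(X)=\mathbf 1$, so $\operatorname{Hom}_{\mathcal R}(H,-)\epsilon_H\cong\Delta_H$. Hence $M\cong\bigoplus_H\Delta_{H,\mathbb F}$, where $H$ runs through the subgroups of $K$ up to conjugation.

The set $\Sigma(L,H)$ is one $\operatorname{Aut}(H)$-orbit if $\varphi_L(L)$ is conjugate to $H$, and is empty otherwise. So $M^\circ(L)$ is a line. In Notation 8.3 every $P$ is isomorphic to $Q$. Thus $[M]_L\ne0$ exactly when $\mathcal D_Q(L_\chi,Q)\ne0$ for all $\chi$.

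Let $n,u$ be the parameters of a non-trivial $L_\chi$. By Notation 8.1, the condition reads $n=\tau+1$ for non-abelian type, and $u=0$, $n=d-z+1$ for abelian type. Now let $N_0\le N_L$ be a minimal normal subgroup of type $\chi$. By Lemmas 4.2, 6.1 and 6.2, the number $m_{L,N_0}$ equals

- $|C|(\tau-n+1)/|N_0|$ if $N_0$ is non-abelian;
- $1$ if $N_0\le\Phi(L_\chi)$;
- $1-q^{z+n-1-d}$ otherwise.

So $[M]_L\neq0$ exactly when $L$ is a $B_K$-group.

As $M$ is multiplicity free, a submodule is determined by its composition factors. For a $B_K$-group $L$, it has the factor $S_{L,\mathbb F}$ exactly when it contains $M^\circ(L)$. By (3.2) this line is killed by all arrows to smaller groups, so it generates a quotient of $\Delta_{L,\mathbb F}$. That quotient contains $M^\circ(L')$ exactly when $\Sigma(L',L)\neq\emptyset$. Finally, every submodule of $\underline M$ comes from one of $M$. ∎

**8.6. Corollary:** *Let $L$ be a finite group and $V'$ a simple $\mathbb F\operatorname{Out}(L)$-module. The multiplicity of the simple biset functor indexed by $(L,V')$ in the biset functor $\mathbb FB_K$ is the multiplicity of $V'$ in*
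$$\bigoplus_{(X,Y)}\mathcal D(L,X/Y)^{N_K(X,Y)}.$$
*Here $(X,Y)$ runs through the sections $Y\trianglelefteq X\le K$ up to conjugation, and $\mathcal D$ is formed over the trivial base.*

**Proof:** Over the trivial base, this biset functor comes from $\operatorname{Hom}_{\mathcal R}(K,-)b_K$. Filter $\operatorname{Hom}_{\mathcal R}(K,-)$ by the order of $q(Z)$, for basic arrows $Z$. Composition on the left either lowers this order or preserves the section $(p_2(Z),k_2(Z))$. So the graded module is the sum of the $\Delta_{X/Y}$ over all sections of $K$. Take fixed points under $K$ and apply Theorem 8.4. ∎

**8.7. Example:** Over the trivial base, take $H=C_2$ and $L=S_3\times C_2$. Then $Q=C_2$, and both types occurring in $L$ have $z=d=1$. One of the three surjections $L\to H$ has $P=Q$, and the other two have $P=Q\times C_2$. Notation 8.1 gives $\mathcal D(L,H)=\mathbb F\Sigma(L,H)$. The group $\operatorname{Out}(L)$ has order 2 and exchanges the last two surjections. So $\Delta_{C_2,\mathbb F}$ contains $S_{L,\mathbb F}$ twice and $S_{L,\mathrm{sgn}}$ once.

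## 9. The case of $p$-groups

Let $K=\mathbf 1$, and let $p$ be a prime. A group is *$p$-elementary* if it is the direct product of a $p$-group and a cyclic group. For trivial $V$, the following formula is in [4].

**9.1. Corollary:** *Let $H$ be a $p$-group which is not the direct product of a cyclic group and an elementary abelian group. Let $V$ be any simple $\mathbb F\operatorname{Out}(H)$-module. Then for every finite group $G$,*
$$\underline S_{H,V}(G)\cong\bigoplus_{(T,Y)}V^{N_G(T,Y)},$$
*where $(T,Y)$ runs through the conjugacy classes of sections of $G$ such that $T$ is $p$-elementary and $T/Y\cong H$.*

**Proof:** Here $N_H=\Omega_1Z(H)$, so the only type is the trivial module of order $p$, and $d=1$. The hypothesis implies that $\overline H$ is not cyclic. So $z\ge2$, and the operators of Theorem 6.3 are invertible.

Each $T_f$ is a non-cyclic $p$-group, so its largest quotient $B$-group is $C_p\times C_p$ ([2], Section 5.6). By Section 2 of [4], the largest quotient $B$-group of $T$ is a $p$-group exactly when $T$ is $p$-elementary. Hence $R(T,H)=\mathbb F\Sigma(T,H)$ if $T$ is $p$-elementary, and $R(T,H)=0$ otherwise. The group $\operatorname{Aut}(H)$ acts freely on $\Sigma(T,H)$, with orbits indexed by the kernels $Y$. The formula now follows from Theorem 7.1. ∎

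Of the remaining $p$-groups, the elementary abelian ones fall under case (b) of Theorem 6.3, and the others under case (d) with $u=1$.
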